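# A local–global principle for the partition regularity of $ax+by=cw^mz^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when $ax+by=cw^mz^n$ is partition regular over $\mathbb N$, $\mathbb Z\setminus\{0\}$, $\mathbb Q_{>0}$ and $\mathbb Q^\times$. In particular, $ax+by=cwz^n$ is partition regular over $\mathbb Z\setminus\{0\}$ if and only if, for every prime $p$, one of $a/c$, $b/c$, $(a+b)/c$ is an $n$th power in $\mathbb Q_p$. This completes the partial classification of Farhangi and Magner and disproves their conjectured criterion for every even $n$. The result follows from a Hasse principle for systems of linear equations with monomial coefficients.

## 1. Introduction

An equation or system is *partition regular* (PR) over a set $S$ if every finite colouring of $S$ admits a solution whose entries all have the same colour. Call a vector over a field a *Rado vector* if its entries are nonzero and some nonempty subfamily of them sums to zero. Rado [13] proved that a homogeneous linear equation with nonzero integer coefficients is PR over $\mathbb N$ if and only if its coefficients form a Rado vector.

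### Previous results

Bergelson [3] and Hindman [10] proved that $x+y=wz$ is PR over $\mathbb N$. Suppose that $(a_j)$ is an integer Rado vector. Luperi Baglini [12] proved that $\sum a_jx_jM_j(\mathbf z)=0$ is PR over $\mathbb N$ for squarefree monomials $M_j$. Di Nasso and Luperi Baglini [4] proved the same for $\sum a_jx_j=P(\mathbf y)$, where $P$ is any integer polynomial without constant term. General conditions for polynomial equations were developed in [1, 2, 4].

To my knowledge, the best previous results on
$$ax+by=cw^mz^n\qquad(a,b,c\in\mathbb Z\setminus\{0\})\tag{1}$$
are those of Farhangi and Magner [5]. Put $I=\{a/c,\ b/c,\ (a+b)/c\}$.

- If $m,n\ge2$ then, disregarding constant solutions, (1) is PR over $\mathbb Z\setminus\{0\}$ exactly when $a+b=0$.
- If $m=1$ and $t^n\in I$ for some $t\in\mathbb Q$, then (1) is PR over $\mathbb Z\setminus\{0\}$. If $t\ge0$, it is PR over $\mathbb N$.
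- For $m=1$ and odd $n$, such a rational $t$ must exist if (1) is PR over $\mathbb Q^\times$. For even $n$ they obtain weaker necessary conditions, including $p$-adic conditions at certain primes.

They conjectured that, for $m=1$ and every $n$, a rational $n$th power in $I$ is necessary [5, Conjecture 2]. Their Conjectures 1 and 3 extend this to systems and to more variables. They left open $16x+17y=wz^8$ over $\mathbb Z\setminus\{0\}$ and $2x-8y=wz^3$ over $\mathbb N$.

### New results

Throughout, $0$ counts as a power, and $[N]=\{1,\dots,N\}$.

**Theorem 1.** Let $r\ge2$, let $a_1,\dots,a_r,c$ be nonzero integers, and let $n_1,\dots,n_s\in\mathbb N$ with $d:=n_1+\dots+n_s-1\ge1$. Consider
$$a_1x_1+\dots+a_rx_r=c\,y_1^{n_1}\cdots y_s^{n_s},\tag{2}$$
and put $I=\{c^{-1}\sum_{j\in F}a_j:\emptyset\ne F\subseteq[r]\}$.

**(a)** Suppose that some $n_l=1$. Then (2) is PR over $\mathbb Z\setminus\{0\}$, or equivalently over $\mathbb Q^\times$, if and only if for every prime $p$ some element of $I$ is a $d$th power in $\mathbb Q_p$. It is PR over $\mathbb N$, or equivalently over $\mathbb Q_{>0}$, if and only if in addition $a_jc>0$ for some $j$.

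**(b)** Suppose that all $n_l\ge2$, and let $S$ be any of these four sets. Then (2) is PR over $S$ if and only if $0\in I$ or $(a_1+\dots+a_r)/c=t^d$ for some $t\in S$.

The case $r=s=2$ classifies (1) completely. Part (b) is essentially known over the integers [5]; its second alternative accounts for constant solutions. The main new assertion is sufficiency in (a), where the element of $I$ may depend on $p$.

**Corollary 2.** The equations $16x+17y=wz^8$ and $2x-8y=wz^3$ are PR over $\mathbb N$. For every even $n$ there is an equation $ax+by=cwz^n$ that is PR over $\mathbb N$ although none of $a/c,b/c,(a+b)/c$ is an $n$th power in $\mathbb Q$. Hence Conjectures 1, 2 and 3 of [5] are false.

Theorem 1(a) is a case of the following Hasse principle. Let $J_1,\dots,J_s$ be disjoint finite sets, each of size at least $3$. For each $j\in\bigcup J_i$, let $a_j$ be a nonzero integer and let $M_j(\mathbf z)$ be a monic monomial of degree $d_j\ge0$ in further variables $\mathbf z$. The monomials may share variables. Consider the system
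$$\sum_{j\in J_i}a_jx_jM_j(\mathbf z)=0\qquad(1\le i\le s).\tag{3}$$
A *place* $v$ is a prime or $\infty$, with $\mathbb Q_\infty=\mathbb R$. Call $\tau\in\mathbb Q_v^\times$ *admissible* if $(a_j\tau^{d_j})_{j\in J_i}$ is a Rado vector for every $i$.

**Theorem 3.** System (3) is PR over $\mathbb Z\setminus\{0\}$, or equivalently over $\mathbb Q^\times$, if and only if every $\mathbb Q_p^\times$ contains an admissible element. It is PR over $\mathbb N$, or equivalently over $\mathbb Q_{>0}$, if and only if in addition some positive real number is admissible.

The core of the proof is a density theorem for linear equations that need not themselves be PR. Let $G=(\mathbb Q_{>0},\times)$. A *mean* on a set is a positive linear functional on its bounded functions that sends $1$ to $1$. Call $A\subseteq G$ *large* if $\mathfrak m(1_A)>0$ for some $G$-invariant mean $\mathfrak m$ on $G$.

**Theorem 4.** Let $k\ge3$. For each place $v$ let $\beta_v\in(\mathbb Q_v^\times)^k$ be a Rado vector, with $\beta_p\in(\mathbb Z_p^\times)^k$ for all but finitely many $p$. Let $\mathbf b^{(1)},\mathbf b^{(2)},\ldots\in(\mathbb Q^\times)^k$ be pairwise non-proportional, and suppose that $\mathbf b^{(n)}\to\beta_v$ in $\mathbb Q_v^k$ for every $v$. If $A\subseteq G$ is large, then for all sufficiently large $n$ the equation $\sum_jb^{(n)}_jx_j=0$ has a solution in $A$.

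### Method

We substitute $x_j=D_jm_j$. At each of finitely many places, and up to a common factor, $D_j$ is close to $1$ when $j$ belongs to the local zero-sum set and close to $0$ otherwise. The equation then becomes nearly translation invariant at all these places at once. Multiple recurrence lets us choose the $D_j$ so that the major arcs contribute positively. A tuple of minor-arc frequencies can affect at most one of a family of non-proportional equations, so averaging over the family removes the minor arcs.

The use of multiplicative density and highly divisible dilations is inspired by [6, 7]. The Fourier decomposition is a form of Green's arithmetic regularity lemma [9]. Minimal idempotents are used as in [3, 5, 10], and the necessity arguments refine the colourings of [2, 5, 13].

## 2. Reduction of Theorem 4 to two propositions

Fix $k\ge3$, a set $A\subseteq G$ and an invariant mean $\mathfrak m$ with $\delta:=\mathfrak m(1_A)>0$. Fix a nonprincipal ultrafilter $\mathcal V$ on $\mathbb N$. For a bounded function $\phi$ on $\mathbb N\times G$ put
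$$\mathbf M\phi=\lim_{N\to\mathcal V}\mathfrak m\big(\phi(N,\cdot)\big).$$
Let $X=\{(N,x,m):N\in\mathbb N,\ x\in G,\ m\in[N]\}$. For bounded $F$ on $X$ and $q\in G$ define
$$\int F=\mathbf M\Big(\frac1N\sum_{m\in[N]}F(N,x,m)\Big),\qquad T_qF(N,x,m)=F(N,qx,m).$$
Both $\mathbf M$ and $\int$ are means invariant under $x\mapsto qx$. Countable additivity is never used.

Call $\mathbf c\in(\mathbb Q^\times)^k$ *$(Q,\theta)$-balanced* if:

- **(B1)** for every prime $p$, the minimum of $\operatorname{ord}_p c_j$ is attained at least twice;
- **(B2)** $|\sum c_j|_p\le|Q|_p\max|c_j|_p$ for every prime $p\mid Q$;
- **(B3)** $|\sum c_j|\le\theta\max|c_j|$.

These conditions are invariant under scaling. For a primitive integer vector, (B1) says that any $k-1$ entries have greatest common divisor $1$, and (B2) says that $Q\mid\sum c_j$.

**Proposition 5.** For every $0<\varepsilon\le1$ there are $Q,K\in\mathbb N$, $\theta>0$ and $h:X\to[0,1]$ with $\int h=\delta$ such that the following holds. Suppose that $\mathbf c^1,\dots,\mathbf c^K$ are pairwise non-proportional $(Q,\theta)$-balanced vectors, and that $D_1,\dots,D_k\in G$ satisfy
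$$\int\prod_jT_{D_j}h>6k\varepsilon.$$
Then there are $\nu\in[K]$, $x\in G$ and $\mathbf m\in\mathbb N^k$ with $\mathbf c^\nu\cdot\mathbf m=0$ and $xD_jm_j\in A$ for all $j$.

**Proposition 6.** There is $\kappa=\kappa(k,\delta)\in(0,1)$ with the following property. Let $\mathbf b^{(n)}$ be as in Theorem 4. Let $Q,K\in\mathbb N$, $\theta>0$, and let $h:X\to[0,1]$ satisfy $\int h=\delta$. Then there are $n_1<\dots<n_K$ and $D_1,\dots,D_k\in G$ such that each vector $(b_j^{(n_\nu)}D_j)_j$ is $(Q,\theta)$-balanced and
$$\int\prod_jT_{D_j}h\ge\kappa/2.$$

*Proof of Theorem 4.* If the theorem fails, pass to a subsequence on which no equation has a solution in $A$. Apply Proposition 5 with $\varepsilon=\kappa/(13k)$, and then apply Proposition 6 to the resulting $Q,K,\theta,h$. The vectors $\mathbf c^\nu=(b_j^{(n_\nu)}D_j)_j$ are balanced and pairwise non-proportional. So for some $\nu$ we have $\sum_jb_j^{(n_\nu)}(xD_jm_j)=0$ with all $xD_jm_j\in A$, a contradiction. ∎

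## 3. Proof of Proposition 5

Write $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|_{\mathbb T}$ be the distance to the nearest integer. On $\mathbb Z/N\mathbb Z$, convolution and $\|\cdot\|_2$ use the uniform probability measure. We put $\widehat F(\alpha)=\frac1N\sum_mF(m)e(-\alpha m)$ for $\alpha\in\frac1N\mathbb Z/\mathbb Z$.

**Lemma 7.** Let $0<\theta\le1/100$, and let $\mathbf c$ be a $(Q,\theta)$-balanced primitive integer vector. There is a constant $C$ such that, for all large $N$, there is a random vector $\mathbf m\in[N]^k$ with $\mathbf c\cdot\mathbf m=0$ and the following properties.

- **(R1)** $m_i\equiv m_j\pmod Q$ and $|m_i-m_j|\le4\theta N$ for all $i,j$.
- **(R2)** $\mathbb P(m_j=m)\le(1+6\theta)/N$ for all $j,m$.
- **(R3)** If $F_1,\dots,F_k:\mathbb Z/N\mathbb Z\to\mathbb C$ and $|F_i|\le1$ for all $i\ne j$, then $|\mathbb E\prod_iF_i(m_i)|\le C\|\widehat{F_j}\|_\infty$.
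- **(R4)** For all $\boldsymbol\alpha\in\mathbb T^k$ and all $i,j$, we have $|\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m)|\cdot\|Q(c_j\alpha_i-c_i\alpha_j)\|_{\mathbb T}\le C/N$.

*Proof.* Consider the lattice
$$\Gamma=\{\mathbf m\in\mathbb Z^k:\mathbf c\cdot\mathbf m=0,\ m_1\equiv\dots\equiv m_k\pmod Q\}.$$
Each coordinate projection $\Gamma\to\mathbb Z$ is onto. Indeed, by (B1) and (B2) we can solve $\sum_{i\ne j}c_it_i=-(\sum_ic_i)/Q$ in integers, and then take $m_j=1$ and $m_i=1+Qt_i$ for $i\ne j$.

Choose $l$ with $|c_l|$ maximal. Put $B=Q|c_l|$ and
$$\mathbf u=B\Big((1,\dots,1)-\frac{\sum_jc_j}{c_l}\,\mathbf e_l\Big).$$
Then $\mathbf u\in\Gamma$, and $(1-\theta)B\le u_j\le(1+\theta)B$ by (B3).

Let $\mathcal W$ be a finite generating set of $\Gamma$ containing all the vectors $\mathbf w_{ij}=Q(c_j\mathbf e_i-c_i\mathbf e_j)$ with $i\ne j$. Fix $\gamma>0$ with $2\gamma\sum_{\mathbf w\in\mathcal W}\|\mathbf w\|_\infty<\theta$. For large $N$, choose $H\in[\gamma N,2\gamma N]$ divisible by $u_1\cdots u_k$. Define
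$$\mathbf m=n\mathbf u+\mathbf y,\qquad\mathbf y=\sum_{\mathbf w\in\mathcal W}n_{\mathbf w}\mathbf w.$$
Here $n$ is uniform on the integers in $[2\theta N/B,(1-2\theta)N/B]$, each $n_{\mathbf w}$ is uniform on $[H]$, and all these variables are independent.

We have $\theta N\le nu_j\le(1-\theta)N$, $|nu_i-nu_j|\le2\theta N$ and $|y_j|<\theta N$. Hence $\mathbf m\in\Gamma\cap[N]^k$ and (R1) holds.

The $j$th coordinates of $\mathcal W$ generate $\mathbb Z$ and $u_j\mid H$, so $y_j$ is uniform modulo $u_j$. The event $m_j=m$ requires $y_j\equiv m\pmod{u_j}$, and given $\mathbf y$ it determines $n$. Thus, for large $N$,
$$\mathbb P(m_j=m)\le\frac1{(1-\theta)\big((1-4\theta)N-B\big)}\le\frac{1+6\theta}N .$$

For (R3), take $j=1$ by symmetry. Condition on all variables except $n'=n_{\mathbf w_{12}}$ and $n''=n_{\mathbf w_{13}}$. The conditional expectation has the form
$$\mathbb E_{n',n''}F_1(m_0+Qc_2n'+Qc_3n'')\,\phi(n')\,\phi'(n''),\qquad|\phi|,|\phi'|\le1.$$
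Expanding $F_1$ in its Fourier series bounds the absolute value by
$$\|\widehat{F_1}\|_\infty\sum_\alpha\big|\mathbb E_{n'}\phi(n')e(\alpha Qc_2n')\big|\,\big|\mathbb E_{n''}\phi'(n'')e(\alpha Qc_3n'')\big|.$$
The numbers $Qc_2n'$ are distinct modulo $N$, because $Q|c_2|H<N$, and so are the numbers $Qc_3n''$. By Cauchy–Schwarz and Parseval, the sum is at most $N/H\le1/\gamma$.

Finally, (R4) follows by averaging over $n_{\mathbf w_{ij}}$ alone and using
$$\Big|\frac1H\sum_{n\in[H]}e(nt)\Big|\le\frac1{2H\|t\|_{\mathbb T}}.\tag{4}$$
So $C=1/\gamma$ works. ∎

We now prove Proposition 5.

**Step 1: regularisation.** For $\omega=(N,x)$, define $f_\omega$ on $\mathbb Z/N\mathbb Z$ by $f_\omega(m)=1_A(xm)$ for $m\in[N]$. Put
$$\Lambda_\omega(\eta)=\{\alpha:|\widehat{f_\omega}(\alpha)|\ge\eta\},\qquad\mathcal E(\eta)=\mathbf M\sum_{\alpha\in\Lambda_\omega(\eta)}|\widehat{f_\omega}(\alpha)|^2.$$
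By Parseval, $|\Lambda_\omega(\eta)|\le\eta^{-2}$ and $\mathcal E(\eta)\le1$. Choose $\eta_0>0$ such that $\mathcal E(\eta)-\mathcal E(\eta_0)\le\varepsilon^2$ for all $\eta>0$.

Let $E=\lceil1/\varepsilon\rceil$. Let $\mu_\omega$ be the law of $\sum_{\alpha\in\Lambda_\omega(\eta_0)}n_\alpha\alpha$, where the $n_\alpha$ are independent and uniform on $[E]$. Put
$$\psi_\omega(m)=\Big|\sum_\xi\sqrt{\mu_\omega(\xi)}\,e(\xi m)\Big|^2,\qquad g_\omega=f_\omega*\psi_\omega.$$
Then
$$\widehat{\psi_\omega}(\alpha)=\sum_\xi\sqrt{\mu_\omega(\xi)\mu_\omega(\xi+\alpha)}\in[0,1],\qquad\widehat{\psi_\omega}(0)=1.$$
For $\alpha\in\Lambda_\omega(\eta_0)$ we have
$$\widehat{\psi_\omega}(\alpha)\ge\sum_\xi\min\big(\mu_\omega(\xi),\mu_\omega(\xi+\alpha)\big)\ge1-1/E\ge1-\varepsilon.$$
The function $g_\omega$ takes values in $[0,1]$ and has the same average as $f_\omega$. It has at most $L:=E^{2/\eta_0^2}$ nonzero Fourier coefficients, each of modulus at most $1$.

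For any $0<\eta\le\eta_0$, split the Fourier series of $f_\omega-g_\omega$ into the frequencies inside and outside $\Lambda_\omega(\eta)$. This gives
$$f_\omega-g_\omega=f^{\rm sml}_\omega+f^{\rm unf}_\omega,\qquad\mathbf M\|f^{\rm sml}_\omega\|_2^2\le2\varepsilon^2,\qquad\|\widehat{f^{\rm unf}_\omega}\|_\infty\le\eta.\tag{5}$$

**Step 2: parameters.** Given $N$, call $\alpha\in\mathbb T$ *$\ell$-major* if it lies within $\ell/N$ of a multiple of $1/\ell!$. Let $\mathcal N_\ell(\omega)$ be the number of $\ell$-major points in the support of $\widehat{g_\omega}$. It is nondecreasing in $\ell$ and at most $L$. So we can choose $\ell_0\in\mathbb N$ with
$$\mathbf M(\mathcal N_\ell-\mathcal N_{\ell_0})\le\varepsilon\qquad\text{for all }\ell\ge\ell_0.\tag{6}$$
Set
$$\sigma=\varepsilon L^{-k},\qquad Q=\ell_0!,\qquad K=\lceil1/\sigma\rceil,\qquad\theta=\frac{\sigma}{100k\ell_0},$$
$$h(N,x,m)=\mathbb E_{0\le n\le\theta N/Q}\ g_{(N,x)}(m+Qn).$$
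The average of $h$ over $m$ equals $\frac1N\sum_{m\in[N]}1_A(xm)$. Hence $\int h=\delta$.

Now let $\mathbf c^1,\dots,\mathbf c^K$ and $D_1,\dots,D_k$ be given. Scale each $\mathbf c^\nu$ to be a primitive integer vector. Let $\mathbf m^\nu$ be the random vectors from Lemma 7, with a common constant $C$. We compare them with
$$\mathbf m^*=(m+Qn_1,\dots,m+Qn_k),$$
where $m\in[N]$ and the integers $n_j\in[0,\theta N/Q]$ are uniform and independent.

**Step 3: comparison of Fourier transforms.** *There is $\ell\ge\ell_0$ such that, for all large $N$,*
$$\Big|\frac1K\sum_\nu\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m^\nu)-\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m^*)\Big|\le3\sigma\tag{7}$$
*whenever each $\alpha_j$ is either $\ell_0$-major or not $\ell$-major.*

Suppose first that every $\alpha_j$ is $\ell_0$-major. For $m\equiv m'\pmod Q$ we then have
$$|e(\alpha_jm)-e(\alpha_jm')|\le2\pi\ell_0|m-m'|/N.$$
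By (R2), the law of $m_1^\nu$ is within $12\theta$ of the uniform law on $[N]$ in $\ell^1$ norm. With (R1), this shows that $\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m^\nu)$ is within $(8\pi k\ell_0+12)\theta$ of $\mathbb E_{m\in[N]}e(m\sum_j\alpha_j)$. Also $\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m^*)$ is within $2\pi k\ell_0\theta$ of the same number. The total error is less than $\sigma$.

Suppose instead that some $\alpha_j$ is not $\ell$-major. Then $\|Q\alpha_j\|_{\mathbb T}>Q\ell/N$. By (4),
$$|\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m^*)|\le1/(2\theta\ell)\le\sigma$$
if $\ell$ is large. Since $1/K\le\sigma$, it remains to show that at most one $\nu$ has $|\mathbb E\,e(\boldsymbol\alpha\cdot\mathbf m^\nu)|>\sigma$.

Suppose that two of the vectors, $\mathbf c$ and $\mathbf c'$, have this property. They are non-proportional and have nonzero entries, so $\Delta=c_ic_j'-c_jc_i'\ne0$ for some $i$. Now
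$$Q\Delta\alpha_j=c_j'\,Q(c_i\alpha_j-c_j\alpha_i)-c_j\,Q(c_i'\alpha_j-c_j'\alpha_i).$$
By (R4), $\|Q\Delta\alpha_j\|_{\mathbb T}\le C'/N$, where $C'=(|c_j|+|c'_j|)C/\sigma$. Thus $\alpha_j$ is $\ell$-major as soon as $\ell\ge\max(C',Q|\Delta|)$. Only finitely many values of $C'$ and $\Delta$ occur, and they do not depend on $N$. A sufficiently large $\ell$ therefore gives a contradiction. This proves (7).

**Step 4: counting.** For $\omega=(N,x)$ write $\omega_j=(N,xD_j)$. For large $N$ define
$$\Phi_f(\omega)=\frac1K\sum_\nu\mathbb E\prod_jf_{\omega_j}(m_j^\nu),\qquad\Phi_*(\omega)=\mathbb E\prod_jg_{\omega_j}(m_j^*).$$
Define $\Phi_g$ like $\Phi_f$, with $g$ in place of $f$. All three functions take values in $[0,1]$, and $\mathbf M\Phi_*=\int\prod_jT_{D_j}h$.

If $\mathcal N_\ell(\omega_j)=\mathcal N_{\ell_0}(\omega_j)$ for all $j$, then Fourier expansion and (7) give
$$|\Phi_g(\omega)-\Phi_*(\omega)|\le3\sigma L^k=3\varepsilon.$$
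By (6) and invariance, the set of remaining $\omega$ has mean at most $k\varepsilon$. So $\mathbf M|\Phi_g-\Phi_*|\le2k\varepsilon$.

Next use (5) with $\eta=\min(\eta_0,\varepsilon/C)$, and replace $f$ by $g$ one factor at a time. By (R2) and (R3),
$$|\Phi_f(\omega)-\Phi_g(\omega)|\le\sum_j\big(2\|f^{\rm sml}_{\omega_j}\|_2+C\eta\big).$$
Hence $\mathbf M|\Phi_f-\Phi_g|\le k(2\sqrt2+1)\varepsilon\le4k\varepsilon$. Altogether,
$$\mathbf M\Phi_f\ge\int\prod_jT_{D_j}h-6k\varepsilon>0.$$
So $\Phi_f(N,x)>0$ for some $N$ and $x$, which is the required conclusion. ∎

## 4. Proof of Proposition 6

**Lemma 8.** There are $M\in\mathbb N$ and $\kappa\in(0,1)$, depending only on $k$ and $\delta$, with the following property. If $g:X\to[0,1]$ has $\int g=\delta$ and $R_1,\dots,R_k\in G$, then $\int\prod_jT_{R_j^t}g\ge\kappa$ for some $t\in[M]$.

*Proof.* By the multidimensional Szemerédi theorem of Furstenberg and Katznelson [8], there is $M$ such that every subset of $[M]^k$ of density at least $\delta/4$ contains a configuration $\mathbf u,\mathbf u+t\mathbf e_1,\dots,\mathbf u+t\mathbf e_k$ with $t\in[M]$.

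Write $R^{\mathbf u}=\prod_jR_j^{u_j}$. For $\xi\in X$, let $\varrho(\xi)$ be the density of $\{\mathbf u\in[M]^k:T_{R^{\mathbf u}}g(\xi)\ge\delta/2\}$. Then $\int\varrho\ge\delta/2$, so the set $\{\varrho\ge\delta/4\}$ has mean at least $\delta/4$. Therefore
$$\sum_{\mathbf u\in[M]^k}\sum_{t\in[M]}\int T_{R^{\mathbf u}}\prod_jT_{R_j^t}g\ge\frac\delta4\Big(\frac\delta2\Big)^k.$$
By invariance, $\kappa=(\delta/4)(\delta/2)^kM^{-k-1}$ works. ∎

Give $G$ the group topology induced by the product topology on $\prod_v\mathbb Q_v^\times$. For $W\subseteq G$, let $\mathcal C(W)$ be the set of finite convex combinations of the functions $T_qh$ with $q\in W$. These functions take values in $[0,1]$ and have integral $\delta$. Put $\|F\|_X=(\int|F|^2)^{1/2}$.

The next lemma adapts the classical minimal-norm proof of the mean ergodic theorem.

**Lemma 9.** For every $\varepsilon>0$ there are an open set $U\ni1$ in $G$ and $\bar h\in\mathcal C(U)$ such that, for every nonempty open $W\subseteq U$, some $h'\in\mathcal C(W)$ satisfies $\|h'-\bar h\|_X\le\varepsilon$.

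*Proof.* For nonempty open $W$ put $r(W)=\inf\{\|g\|_X^2:g\in\mathcal C(W)\}$. Let $r^*=\sup_Wr(W)\le1$ and $\gamma=\varepsilon^2/8$. Choose $U$ with $r(U)>r^*-\gamma$. Since $r(qU)=r(U)$, we may assume that $1\in U$.

Choose $\bar h\in\mathcal C(U)$ and, given $W\subseteq U$, choose $h'\in\mathcal C(W)$, both with squared seminorm below $r^*+\gamma$. Their midpoint lies in $\mathcal C(U)$. The parallelogram identity gives
$$\|h'-\bar h\|_X^2\le4(r^*+\gamma)-4(r^*-\gamma)=\varepsilon^2.\qquad∎$$

We now prove Proposition 6. Take $M,\kappa$ from Lemma 8, and take $U,\bar h$ from Lemma 9 with $\varepsilon=\kappa/(2k)$. The dilations will have the form $D_j=q_jR_j^t$.

**Step 1: a finite set of places.** Choose a finite set $S$ of places containing $\infty$, the primes dividing $Q$, and all $p$ with $\beta_p\notin(\mathbb Z_p^\times)^k$. Take $S$ large enough, and $\rho\in(0,1)$ small enough, that
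$$\{q\in G:|q-1|_v<\rho\text{ for all }v\in S\}\subseteq U.$$
For $v\in S$ choose a nonzero vector $(\chi_{v,j})_j\in\{0,1\}^k$ with $\sum_j\chi_{v,j}\beta_{v,j}=0$. The function
$$\Theta_v(\mathbf c)=\frac{|\sum_jc_j|_v}{\max_j|c_j|_v}$$
is continuous and scale invariant on $\mathbb Q_v^k\setminus\{0\}$, and it vanishes at $(\chi_{v,j}\beta_{v,j})_j$. After shrinking $\rho$, we therefore have, for all $v\in S$ and $t\in[M]$,
$$\Theta_v\big((b_jq_jy_j^t)_j\big)<\min(\theta,1/Q)\tag{8}$$
whenever $|b_j-\beta_{v,j}|_v$, $|q_j-1|_v$ and $|y_j-\chi_{v,j}|_v$ are less than $\rho$ for all $j$.

**Step 2: the equations.** Choose $n_1<\dots<n_K$ so that $|b_j^{(n_\nu)}-\beta_{v,j}|_v<\rho$ for all $j,\nu$ and $v\in S$, and so that the finite sets
$$P_\nu=\{p\notin S:\mathbf b^{(n_\nu)}\notin(\mathbb Z_p^\times)^k\}$$
are pairwise disjoint. This can be done inductively, because for each fixed $p\notin S$ the vector $\mathbf b^{(n)}$ eventually lies in $(\mathbb Z_p^\times)^k$. Put $P=\bigcup P_\nu$.

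For $p\in P_\nu$ choose integers $e_{p,1},\dots,e_{p,k}\ge0$, *at most one of them nonzero*, such that
$$\min_j\big(\operatorname{ord}_pb_j^{(n_\nu)}+e_{p,j}\big)\text{ is attained at least twice.}\tag{9}$$
To do this, raise the smallest valuation to the second smallest if they differ.

**Step 3: candidates for $q_j$.** For $j=1,\dots,k$ in turn we construct a finite set $\mathcal Q_j\subseteq G$ and a finite set of primes $P_j'$ disjoint from $S\cup P$. Let $W_j$ be the set of $q\in G$ such that
$$|q-1|_v<\rho\ \ (v\in S),\qquad\operatorname{ord}_pq=e_{p,j}\ \ (p\in P),\qquad\operatorname{ord}_pq=0\ \ \Big(p\in\bigcup_{i<j}P_i'\Big).$$
This is an open subset of $U$, and it is nonempty by weak approximation. Lemma 9 gives a finite set $\mathcal Q_j\subseteq W_j$ and $h_j\in\mathcal C(\mathcal Q_j)$ with
$$\|h_j-\bar h\|_X\le\kappa/(2k).\tag{10}$$
Let $P_j'$ be the set of primes outside $S\cup P$ at which some element of $\mathcal Q_j$ is not a unit. By construction, the sets $P_j'$ are pairwise disjoint.

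**Step 4: the integers $R_j$.** There are $R_1,\dots,R_k\in\mathbb N$ and a real $Z>0$ such that:

1. $|R_j-\chi_{p,j}|_p<\rho$ for all primes $p\in S$;
2. $\operatorname{ord}_p(qR_j)\ge0$ for all $p\in P_j'$ and $q\in\mathcal Q_j$;
3. no prime in $P\cup\bigcup_{i\ne j}P_i'$ divides $R_j$;
4. no prime outside $S$ divides two of the $R_j$;
5. $|R_j/Z-\chi_{\infty,j}|<\rho$.

Indeed, successive applications of the Chinese remainder theorem give positive integers $r_1,\dots,r_k$ satisfying 1–4. Put $R_j=r_jp_j$, where the $p_j$ are distinct primes such that $|p_j-1|_p<\rho$ for all primes $p\in S$ and
$$\chi_{\infty,j}+\rho/2<r_jp_j/Z<\chi_{\infty,j}+\rho.$$
For large $Z$, such primes exist by the prime number theorem in arithmetic progressions, and they exceed every prime used so far. Then 1–5 hold.

**Step 5: conclusion.** By Lemma 8, $\int\prod_jT_{R_j^t}\bar h\ge\kappa$ for some $t\in[M]$. By (10), $\int\prod_jT_{R_j^t}h_j\ge\kappa/2$. Expanding the convex combinations, we find $q_j\in\mathcal Q_j$ such that $D_j=q_jR_j^t$ satisfy $\int\prod_jT_{D_j}h\ge\kappa/2$.

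Fix $\nu$ and put $c_j=b_j^{(n_\nu)}D_j$. We check that $\mathbf c$ is balanced.

- Let $v\in S$. Apply (8) with $y_j=R_j$ if $v$ is a prime, and with $y_j=R_j/Z$ if $v=\infty$. This gives $\Theta_v(\mathbf c)<\min(\theta,1/Q)$, which proves (B2) and (B3). It also proves (B1) at primes $p\in S$, since a unique largest $|c_j|_p$ would force $\Theta_p(\mathbf c)=1$.
- Let $p\in P_\nu$. Then $\operatorname{ord}_pD_j=e_{p,j}$, so (B1) at $p$ is (9).
- Let $p\notin S\cup P_\nu$. Then $\operatorname{ord}_pc_j=\operatorname{ord}_pD_j$. These $k$ numbers are nonnegative and at most one is nonzero. For $p\in P$ this follows from the choice of $e_{p,j}$. For $p\in\bigcup P_j'$ it follows from conditions 2 and 3, and for the remaining primes from condition 4. Since $k\ge3$, (B1) holds at $p$. ∎

## 5. Proof of Theorem 3

### Sufficiency over $\mathbb N$

Suppose that $\tau_v$ is admissible for each place $v$, with $\tau_\infty>0$.

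We may assume that $\tau_p\in\mathbb Z_p^\times$ for all but finitely many $p$. Indeed, suppose that $p$ divides no nonzero subsum of the $a_j$. Then each polynomial $\sum_{j\in F}a_jT^{d_j}$ either vanishes identically or has only units as nonzero roots in $\mathbb Q_p$. So if $\tau_p$ is not a unit, it can be replaced by $1$.

By weak approximation, choose distinct $\zeta_n\in G$ with $\zeta_n\to\tau_v$ at every place $v$.

Let $\mathcal U$ be a minimal idempotent ultrafilter in $(\beta\mathbb N,\cdot)$. Write $u^{-1}Y=\{y\in\mathbb N:uy\in Y\}$. We use three standard facts.

- **(U1)** $m\mathbb N\in\mathcal U$ for every $m\in\mathbb N$, since the closure of the ideal $m\mathbb N$ is an ideal of $\beta\mathbb N$.
- **(U2)** For $Y\in\mathcal U$, the set $Y'=\{u\in\mathbb N:u^{-1}Y\in\mathcal U\}$ is multiplicatively syndetic. That is, finitely many sets $m^{-1}Y'$ cover $\mathbb N$ [11, Theorem 4.39].
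- **(U3)** For every $d$, each $Y\in\mathcal U$ contains a set $\{g,y,yg,\dots,yg^d\}$. This follows from the Central Sets Theorem; see [5, Section 9].

Fix a finite colouring of $\mathbb N$. For a colour class $C$ put
$$C^*=\big\{q\in G:\{y\in\mathbb N:yq\in C\}\in\mathcal U\big\}.$$
By (U1), these sets partition $G$. If $q\in C^*$, apply (U2) to $Y=\{y:yq\in C\}$. Since $qY'\subseteq C^*$, finitely many dilates of $C^*$ cover $\mathbb N$.

There is an invariant mean on $G$ giving $\mathbb N$ mass $1$: take an ultrafilter limit of the averages over the Følner sets $\{\prod_{p\le n}p^{e_p}:0\le e_p\le n\}$. Hence every nonempty $C^*$ is large.

We claim that, for each nonempty $C^*$, each $i$, and all large $n$, the equation
$$\sum_{j\in J_i}a_j\zeta_n^{d_j}u_j=0\tag{11}$$
has a solution in $C^*$.

If the degrees $d_j$ with $j\in J_i$ are not all equal, the coefficient vectors for different $n$ are non-proportional. Theorem 4 then applies with $\beta_v=(a_j\tau_v^{d_j})_{j\in J_i}$. If the degrees are all equal, then $(a_j)_{j\in J_i}$ is a Rado vector. Rado's theorem gives a solution in one of the dilates of $C^*$ that cover $\mathbb N$, and hence in $C^*$. This proves the claim.

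Choose $n$ large enough for all classes and all $i$. Put $\zeta=\zeta_n$, and let $C$ be the class with $\zeta\in C^*$. As the $J_i$ are disjoint, there are $u_j\in C^*$ solving (11) for every $i$. The set
$$Y=\{y\in\mathbb N:y\zeta\in C\text{ and }yu_j\in C\text{ for all }j\}$$
belongs to $\mathcal U$. Apply (U3) with $d=\max d_j$. Set every $z$-variable equal to $g\zeta$, and set $x_j=yg^{d-d_j}u_j$. All these numbers lie in $C$, and
$$\sum_{j\in J_i}a_jx_jM_j(\mathbf z)=yg^d\sum_{j\in J_i}a_j\zeta^{d_j}u_j=0.$$
Thus (3) is PR over $\mathbb N$, and hence over $\mathbb Q_{>0}$.

### Sufficiency over $\mathbb Z\setminus\{0\}$

Suppose that every $\mathbb Q_p^\times$ contains an admissible element. The admissible elements are the nonzero common roots of the polynomials
$$\prod_{\emptyset\ne F\subseteq J_i}\ \sum_{j\in F}a_jT^{d_j}\qquad(1\le i\le s).$$
So either every nonzero element is admissible, or the admissible elements are the roots of a fixed $P\in\mathbb Q[T]$ with $P(0)\ne0$. In the second case $P$ has a root in every $\mathbb Q_p$. By Chebotarev's theorem, every element of its Galois group fixes a root. In particular, complex conjugation does. In both cases there is an admissible $\tau_\infty\in\mathbb R^\times$.

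If $\tau_\infty>0$, we are done. Otherwise, the elements $-\tau_v$ are admissible for the system with coefficients $(-1)^{d_j}a_j$, which is therefore PR over $\mathbb N$. Negating all variables shows that (3) is PR over $-\mathbb N$. In either case (3) is PR over $\mathbb Z\setminus\{0\}$ and over $\mathbb Q^\times$.

### Necessity

Let $H=\mathbb Q_p^\times$ and $\varpi=p$, or let $H\in\{\mathbb R_{>0},\mathbb R^\times\}$ and $\varpi=2$. Write $v$ for the corresponding place. The group
$$\Sigma=(H\times\widehat{\mathbb Z})\big/\{(\varpi^m,-m):m\in\mathbb Z\}$$
is compact and metrisable. The map $\iota(u)=(u,0)$ is a continuous injective homomorphism $H\to\Sigma$. The abstract quotient $\Sigma/\iota(H)\cong\widehat{\mathbb Z}/\mathbb Z$ is torsion-free.

Let $\mathcal P_n$ be a finite colouring of $H$ obtained by pulling back a partition of $\Sigma$ into sets of diameter less than $1/n$.

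Suppose that (3) is PR over a subset of $H$. We show that $H$ contains an admissible element. This gives all the necessity statements.

Take a $\mathcal P_n$-monochromatic solution for each $n$, and put $y_j=x_jM_j(\mathbf z)$. Pass to a subsequence along which:

- the images under $\iota$ of all the variables converge to a single $\sigma\in\Sigma$;
- for each $i$, a fixed index $j_i$ maximises $|y_j|_v$ over $j\in J_i$;
- $y_j/y_{j_i}\to\lambda_j\in H\cup\{0\}$ for each $j\in J_i$.

Let $F_i=\{j\in J_i:\lambda_j\ne0\}$, which contains $j_i$. Then
$$\sum_{j\in F_i}a_j\lambda_j=0,\qquad\iota(\lambda_j)=\sigma^{d_j-d_{j_i}}\quad(j\in F_i).$$
If all these exponents vanish, put $\tau=1$. Otherwise a nonzero power of $\sigma$ lies in $\iota(H)$, so $\sigma=\iota(\tau)$ for some $\tau\in H$ by torsion-freeness. In both cases $\lambda_j=\tau^{d_j-d_{j_i}}$ for all $i$ and all $j\in F_i$. Hence $\tau$ is admissible. ∎

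## 6. Proof of Theorem 1

**(a)** Say $n_1=1$. Then (2) has the form (3), with $r+1\ge3$ terms. The last term has variable $y_1$, coefficient $-c$, and a monomial of degree $d$. A nonzero $\tau$ is admissible exactly when $0\in I$ or $\tau^d\in I$. A positive real admissible element exists exactly when $I$ has a nonnegative element, that is, when some $a_jc>0$. Apply Theorem 3.

**(b)** If $0\in I$, then (2) is PR over $\mathbb N$ by the theorem of Di Nasso and Luperi Baglini quoted in Section 1. The other alternative gives a constant solution.

Conversely, suppose that (2) is PR over $S$ and that $0\notin I$. Fix a place $v$, and use the notation above with $H=\mathbb Q_v^\times$.

For some $n$, all $\mathcal P_n$-monochromatic $x_1,\dots,x_r$ satisfy
$$\Big|\sum a_jx_j\Big|_v\ge\frac1n\max_j|x_j|_v.$$
Otherwise, take a counterexample for each $n$, divide by its largest entry, and pass to a convergent subsequence. The limits $\lambda_j$ are not all zero and satisfy $\sum a_j\lambda_j=0$. Each nonzero $\lambda_j$ has $\iota(\lambda_j)=1$, so it equals $1$. This contradicts $0\notin I$.

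Fix such an $n$, and put $\ell(u)=\lfloor\log|u|_v\rfloor$. There is a constant $C$ such that every $\mathcal P_n$-monochromatic solution of (2) satisfies
$$\ell(x_j)=\sum_ln_l\,\ell(y_l)+e$$
for some $j$ and some integer $e$ with $|e|\le C$. With $\ell_e(u)=d\,\ell(u)+e$, this becomes
$$\ell_e(x_j)=\sum_ln_l\,\ell_e(y_l).$$

Since all $n_l\ge2$, the vector $(1,-n_1,\dots,-n_s)$ is not a Rado vector. By Rado's theorem, there is a finite colouring of $\mathbb Z$, with $\{0\}$ as one class, in which $X=\sum n_lY_l$ has only the zero monochromatic solution. Refine $\mathcal P_n$ by the colours of $\ell_e(u)$ for all $|e|\le C$. Every entry $u$ of a monochromatic solution then has $\ell_e(u)=0$ for some such $e$. So all entries lie in a fixed compact subset of $\mathbb Q_v^\times$.

Partition this compact set into smaller and smaller pieces and pass to a limit. We obtain $\tau_v$ in the closure of $S$ in $\mathbb Q_v^\times$ with
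$$\tau_v^d=(a_1+\dots+a_r)/c.$$
This holds at every place. Hence every $p$-adic valuation of the right side is divisible by $d$, so $\tau_\infty$ is rational. A rational point of the closure of $S$ in $\mathbb R^\times$ belongs to $S$. Take $t=\tau_\infty$. ∎

## 7. Proof of Corollary 2, and systems

We apply Theorem 1(a). The sign condition holds in every example below.

For $2x-8y=wz^3$, the number $-8$ is a cube in every $\mathbb Q_p$.

For $16x+17y=wz^8$, we use the classical Grunwald–Wang example
$$16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8.$$
For odd $p$, one of $2,-2,-1$ is a square in $\mathbb Q_p$, so $16$ is an eighth power there. The number $33\equiv1\pmod{32}$ is an eighth power in $\mathbb Q_2$.

Now let $n$ be even.

**The case $n=2$.** Take $x+17y=34wz^2$. Up to rational squares, the elements of $I$ are $34$, $2$ and $17$, so none is a rational square. For $p\nmid34$, one of them is a quadratic residue. Also $17$ is a square in $\mathbb Q_2$, and $2\equiv6^2\pmod{17}$ is a square in $\mathbb Q_{17}$.

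**The case $4\mid n$.** Take $a=(-4)^{n/4}$, $b=17^{n/2}$ and $c=1$. If $p\equiv1\pmod4$, then $a=(1+\sqrt{-1})^n$ in $\mathbb Q_p$. For every other $p$, one of $\pm17$ is a square in $\mathbb Q_p$, so $b$ is an $n$th power there. Neither $a$ nor $b$ is a rational $n$th power, and $4^n<a+b<5^n$.

**The case where $n$ has an odd prime factor $\ell$.** Put $\ell^*=(-1)^{(\ell-1)/2}\ell$. Take $a=(\ell^*)^{n/2}$, $b=q^{n/\ell}$ and $c=1$, where $q>|a|$ is a prime with $q\equiv1\pmod{\ell^2}$.

If $p\equiv1\pmod\ell$, then $\ell^*$ is a square in $\mathbb Q_p$, so $a$ is an $n$th power there. For every other $p$, including $p=\ell$, the unit $q$ is an $\ell$th power in $\mathbb Q_p$, so $b$ is an $n$th power there. Neither $a$ nor $b$ is a rational $n$th power. Finally, $b$ is a perfect square and $0<|a|<\sqrt b$, so $a+b$ is not a square. ∎

Theorem 3 also gives the correct form of [5, Conjecture 1]. The system $a_ix_i+b_iy_i=c_iw_iz_i^n$, with all $a_i+b_i\ne0$, is PR over $\mathbb Z\setminus\{0\}$ if and only if, for every prime $p$, the set
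$$\bigcap_i\Big\{\frac{a_i}{c_i},\frac{b_i}{c_i},\frac{a_i+b_i}{c_i}\Big\}$$
contains an $n$th power in $\mathbb Q_p$. Equations with $a_i+b_i=0$ impose no condition.

This decides both systems left open in [5, Section 8]. The first has $n=8$ and intersection $\{16,33\}$, so it is PR. The second has $n=12$ and intersection $\{5^4,3^6\}$. It is not PR, because the condition fails at $p=3$: the valuation of $3^6$ is not divisible by $12$, and $5^4\equiv4\pmod9$ is not a cube in $\mathbb Q_3$.
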